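\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hd}{\mathcal H^{d-1}}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\bm}{\mathbf m}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dH}{\,{\rm d}\mathcal H^{d-1}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\sym}{sym}

\begin{document}

\title[Decoupling of bulk and surface energies in linear elasticity]{Free-discontinuity problems in linear elasticity: Decoupling of bulk and surface energies in any dimension}
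\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the $\Gamma$-limits of free-discontinuity functionals on $GSBD^p$ for every dimension $d\ge2$ and every $p>1$. The limiting bulk and surface densities are given by separate cell formulas, on Sobolev functions and on piecewise rigid functions respectively. The surface densities may be measurable in the space variable and may depend equicontinuously on the traces; without equicontinuity the result is false. The main tool is a piecewise Korn inequality, valid for all $d$ and $p$, which adds an arbitrarily small amount of new crack. We deduce homogenization and relaxation theorems and, for brittle energies, convergence of minimizers of Dirichlet problems.
\end{abstract}
\maketitle

\section{Introduction}

We study the $\Gamma$-limits of energies
\begin{equation}\label{eq:intro}
\E_n(u)=\int_\Omega f_n(x,e(u))\dx+\int_{J_u}g_n(x,u^+,u^-,\nu_u)\dH,
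\end{equation}
which describe a linearly elastic body $\Omega\subset\R^d$ that may crack. Here $e(u)$ is the strain of the displacement $u$, and $J_u$ is the crack, with normal $\nu_u$ and traces $u^\pm$. The densities $f_n$ have growth $p>1$, and the $g_n$ lie between two positive constants. The energy space is $GSBD^p(\Omega)$, see \cite{DM}. The question is whether the effective toughness of the material depends only on $(g_n)_n$, or whether it also feels the elastic response.

\textbf{State-of-the-art:} If the energy controls the full gradient, the two terms pass to the limit separately. This was shown in increasing generality in \cite{BDV,GP,CDSZ}. The proofs use the coarea formula to replace a function with small gradient by a piecewise constant one. There is no such formula for $e(u)$.

For \eqref{eq:intro}, {\sc Friedrich, Perugini, and Solombrino} \cite{FPS} proved compactness and integral representation of $\Gamma$-limits. For $g_n$ independent of the traces, they also identified the bulk density. They identified the surface density only for such $g_n$, and only in two cases \cite[Theorem 2.4]{FPS}: when $d=2$ and $p\ge2$, or when $g_n$ is one fixed continuous function. This leaves out the periodic homogenization of a three-dimensional brittle composite, as well as densities depending on the crack opening.

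The obstacle is that the piecewise Korn inequality of {\sc Friedrich} \cite{F}, and its sharp form in \cite{FS}, are planar results with $p=2$. In higher dimensions one has the inequality of \cite{CCS}, which is informative only for small jump sets. Among later works, \cite{DF} homogenizes surface energies on piecewise rigid functions for $d=2,3$, and approximates deformations by such functions under an additional control of second gradients. The paper \cite{DD} treats the different regime of linear growth in $BD$.

\textbf{The present paper:} Our first result (Theorem \ref{th:main}) removes the restrictions on $d$, on $p$, and on the form of $g_n$ from \cite[Theorem 2.4]{FPS}. We only ask that the $g_n$ be equicontinuous in the traces, which is automatic in the cases treated there. This hypothesis cannot be dropped (Proposition \ref{prop:ex}). Homogenization and relaxation follow in all dimensions. In particular, the $BD$-ellipticity condition of \cite{FPSlsc} turns out to be sufficient for lower semicontinuity on $GSBD^p$.

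The second result (Theorem \ref{th:korn}) is the tool behind the first. Every $u\in GSBD^p$ is uniformly close, in terms of $\|e(u)\|_{L^p}$, to a piecewise rigid function whose jump set lies in $J_u$ up to an arbitrarily small portion. The third result (Theorem \ref{th:min}) gives convergence of minima and minimizers of Dirichlet problems for all $d$ and $p$.

\textbf{Proof techniques and challenges:} As in \cite{FS}, we first find a rough partition and then merge pieces with similar rigid motions. The difficulty is that a small piece may rotate by a large amount. We replace the planar constructions by two arguments.

First, a Hardy-type inequality bounds the area of a level set $\{|b|=t\}$ of a rigid motion $b$ inside a piece by the part of the boundary of the piece where $|b|$ is comparable to $t$. We combine it with the region-growing argument from graph partitioning \cite{LR}. Pieces can then be merged at a small cost in new surface, with a controlled loss in accuracy.

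Second, we argue by induction from the length scale $R^{1+\gamma}$ to the scale $R$. Since $p>1$, passing to the finer scale improves the accuracy by a power of $R$, and this pays for the loss in merging. The surface costs are negative powers of $|\log R|$, which are summable along such scales.

Section \ref{sec:main} states the results, and Section \ref{sec:prel} lists the known facts that we use. The piecewise Korn inequality is proved in Section \ref{sec:korn}, the $\Gamma$-limit is identified in Section \ref{sec:ident}, and boundary value problems are treated in Section \ref{sec:min}.

\section{Setting of the problem and main results}\label{sec:main}

Throughout, $d\ge2$, $1<p<\infty$, and $p'=p/(p-1)$. The set $\Omega\subset\R^d$ is open and bounded, and $\cA(\Omega)$ is the family of its open subsets. We write $|E|$, $\Per(E)$, $\partial^*E$, and $E^{(1)}$ for the volume, the perimeter in $\R^d$, the essential boundary, and the set of density points of $E$. The open cube $Q^\nu_\rho(x)$ has center $x$, side $\rho$, and two faces orthogonal to $\nu$; for coordinate cubes we omit $\nu$. All $\Gamma$-limits refer to convergence in measure.

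A \emph{rigid motion} is an affine map with skew-symmetric gradient. The space $PR(A)$ of \emph{piecewise rigid functions} consists of the maps $z=\sum_ia_i\chi_{P_i}$, where the $a_i$ are distinct rigid motions and the \emph{pieces} $P_i$ form a Caccioppoli partition of $A$. Then $J_z=A\cap\bigcup_i\partial^*P_i$ up to an $\Hd$-null set. These are exactly the functions in $GSBD^p(A)$ with vanishing strain \cite{CGP,F}.

For $\zeta=(\zeta^+,\zeta^-)\in\R^d\times\R^d$ we put $|\zeta|=\max|\zeta^\pm|$, and we let $u_{x,\zeta,\nu}(y)=\zeta^\pm$ for $\pm(y-x)\cdot\nu>0$. We also let $\ell_\xi(y)=\xi y$.

\subsection{Identification of the $\Gamma$-limit: homogenization and relaxation}
Fix $0<\alpha\le\beta$ and a nondecreasing function $\sigma$ with $\sigma(0^+)=0$. We consider Carath\'eodory functions $f_n$ and Borel functions $g_n$ such that
\begin{gather}
\alpha|\sym\xi|^p\le f_n(x,\xi)\le\beta(1+|\sym\xi|^p),\label{eq:f}\\
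\alpha\le g_n(x,\zeta^+,\zeta^-,\nu)=g_n(x,\zeta^-,\zeta^+,-\nu)\le\beta,\label{eq:g}\\
|g_n(x,\zeta,\nu)-g_n(x,\hat\zeta,\nu)|\le\sigma(|\zeta-\hat\zeta|).\label{eq:cont}
\end{gather}
For $u\in GSBD^p(\Omega)$ and $A\in\cA(\Omega)$ we set $\E_n=\F_n+\G_n$, where
\[
\F_n(u,A)=\int_Af_n(x,e(u))\dx,\qquad \G_n(u,A)=\int_{J_u\cap A}g_n(x,u^+,u^-,\nu_u)\dH.
\]
Given a functional $\mathcal I$, we denote by $\bm_{\mathcal I}(u,A)$, $\bm^{1,p}_{\mathcal I}(u,A)$, and $\bm^{PR}_{\mathcal I}(u,A)$ the infimum of $\mathcal I(v,A)$ over all $v$ equal to $u$ near $\partial A$ that belong to $GSBD^p$, $W^{1,p}$, and $PR$, respectively.

By \cite[Theorem 2.1, Proposition 2.3]{FPS}, after passing to a subsequence we have
\begin{gather}
\E_n(\cdot,A)\ \ \Gamma\text{-converges to some }\E(\cdot,A)\text{ for all }A\in\cA(\Omega),\label{eq:conv}\\
f(x,\xi):=\limsup_{\rho\to0}\limsup_{n\to\infty}\frac{\bm^{1,p}_{\F_n}(\ell_\xi,Q_\rho(x))}{\rho^d}=\limsup_{\rho\to0}\liminf_{n\to\infty}\frac{\bm^{1,p}_{\F_n}(\ell_\xi,Q_\rho(x))}{\rho^d}\label{eq:fcell}
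\end{gather}
for all $x$ and $\xi$. Further subsequences have the same $\E$ and $f$. For $\zeta^+\ne\zeta^-$ we define
\begin{equation}\label{eq:gcell}
g(x,\zeta,\nu):=\limsup_{\rho\to0}\limsup_{n\to\infty}\frac{\bm^{PR}_{\G_n}(u_{x,\zeta,\nu},Q^\nu_\rho(x))}{\rho^{d-1}}.
\end{equation}
Thus $f$ depends only on $(f_n)_n$, and $g$ only on $(g_n)_n$.

\begin{theorem}[Identification of the $\Gamma$-limit]\label{th:main}
Let $d\ge2$ and $1<p<\infty$, and assume \eqref{eq:f}--\eqref{eq:fcell}. Then for all $u\in GSBD^p(\Omega)$ and $A\in\cA(\Omega)$
\[
\E(u,A)=\int_Af(x,e(u))\dx+\int_{J_u\cap A}g(x,u^+,u^-,\nu_u)\dH.
\]
\end{theorem}

In the two corollaries, $f_0$ and $g_0$ are fixed densities satisfying \eqref{eq:f}--\eqref{eq:cont}, and $\F_0$, $\G_0$ are the corresponding functionals.

\begin{corollary}[Homogenization]\label{cor:hom}
Let $f_0,g_0$ be defined for $x\in\R^d$. Suppose that the limits
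\[
f_{\hom}(\xi)=\lim_{t\to\infty}\frac{\bm^{1,p}_{\F_0}(\ell_\xi,Q_t(tx))}{t^d},\qquad
g_{\hom}(\zeta,\nu)=\lim_{t\to\infty}\frac{\bm^{PR}_{\G_0}(u_{tx,\zeta,\nu},Q^\nu_t(tx))}{t^{d-1}}
\]
exist and do not depend on $x$. This is the case if $f_0$ and $g_0$ are $\mathbb Z^d$-periodic in $x$. Then, for every sequence $\eps_n\to0^+$, the functionals with densities $f_0(x/\eps_n,\xi)$ and $g_0(x/\eps_n,\zeta,\nu)$ $\Gamma$-converge to the functional with densities $f_{\hom}$ and $g_{\hom}$.
\end{corollary}

\begin{corollary}[Relaxation]\label{cor:rel}
The relaxation of $\F_0+\G_0$ has as bulk density the quasiconvex envelope of $\xi\mapsto f_0(x,\sym\xi)$, and as surface density
\[
\bar g_0(x,\zeta,\nu)=\limsup_{\rho\to0}\rho^{1-d}\,\bm^{PR}_{\G_0}(u_{x,\zeta,\nu},Q^\nu_\rho(x)).
\]
Suppose that $g_0$ does not depend on $x$. Then $\G_0$ is lower semicontinuous along sequences that are bounded in $GSBD^p$ and converge in measure if and only if $g_0$ is $BD$-elliptic, that is, $g_0(\zeta,\nu)=\bm^{PR}_{\G_0}(u_{0,\zeta,\nu},Q^\nu_1(0))$ whenever $\zeta^+\ne\zeta^-$.
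\end{corollary}

Here \emph{bounded in $GSBD^p$} means that $\|e(u_n)\|_{L^p}+\Hd(J_{u_n})$ is bounded. In \cite{FPSlsc}, $BD$-ellipticity was shown to characterize lower semicontinuity on $PR$, while the result on $GSBD^p$ required symmetric joint convexity.

\begin{proposition}[Interaction without equicontinuity]\label{prop:ex}
For all $d$ and $p$ there is a sequence $(g_n)_n$ satisfying \eqref{eq:g} and depending on $\zeta$ only through $\zeta^+-\zeta^-$, such that for $f_n(x,\xi)=\kappa|\sym\xi|^p$ the surface part of the $\Gamma$-limit depends on $\kappa>0$.
\end{proposition}

\subsection{A piecewise Korn inequality}

\begin{theorem}[Piecewise Korn inequality]\label{th:korn}
For every $\theta\in(0,1)$ there is a constant $C_\theta=C_\theta(d,p)$ with the following property. Let $\Omega$ be a bounded Lipschitz domain, $u\in GSBD^p(\Omega)$, and $H\ge\Hd(J_u)+\Hd(\partial\Omega)$. Then there is $z\in PR(\Omega)$ with $u-z\in BV(\Omega;\R^d)\cap L^\infty(\Omega;\R^d)$ and
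\begin{gather}
\Hd(J_z\setminus J_u)\le\theta H,\label{eq:korn1}\\
H\|u-z\|_{L^\infty(\Omega)}+|D(u-z)|(\Omega)\le C_\theta|\Omega|^{1/p'}\|e(u)\|_{L^p(\Omega)}.\label{eq:korn2}
\end{gather}
\end{theorem}

For $d=p=2$, an estimate of this kind was obtained in \cite[Theorem 4.1]{FS} after modifying $u$ on a set of small measure. Theorem \ref{th:korn} needs no modification.

\subsection{Minimization problems for given boundary data}\label{ss:bdy}
Let $\Omega\subset\Omega'$ be bounded Lipschitz domains such that $D=\Omega'\setminus\overline\Omega$ is nonempty and has Lipschitz boundary. Let $f_n$ and $g_n=g_n(x,\nu)$ satisfy \eqref{eq:f}--\eqref{eq:g} for $x\in\Omega'\setminus D$. For $x\in D$ we set $f_n=\alpha|\sym\xi|^p$ and $g_n=c_D\beta$, where $c_D\ge1$ is a constant depending only on $D$ and $p$, fixed in Section \ref{sec:min}. This last choice is only auxiliary, because admissible functions do not jump in $D$.

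Assume \eqref{eq:conv}--\eqref{eq:fcell} on $\Omega'$, and let $u^0_n\to u^0$ in $W^{1,p}(\Omega';\R^d)$. We put $\tilde\E_n(u)=\E_n(u,\Omega')$ if $u=u_n^0$ on $D$, and $\tilde\E_n(u)=+\infty$ otherwise. We define $\tilde\E$ in the same way from $\E$ and $u^0$.

\begin{theorem}[Convergence of minima and minimizers]\label{th:min}
For all $d\ge2$ and $1<p<\infty$, the functionals $\tilde\E_n$ $\Gamma$-converge to $\tilde\E$, and $\inf\tilde\E_n\to\min\tilde\E$. If $\tilde\E_n(u_n)-\inf\tilde\E_n\to0$, then along a subsequence there are $z_n\in PR(\Omega')$, vanishing on $D$, such that $u_n-z_n$ converges in measure to a minimizer of $\tilde\E$ and $\tilde\E_n(u_n-z_n)\to\min\tilde\E$.
\end{theorem}

\begin{remark}[Scope]
In \cite[Theorem 2.10]{FPS}, convergence of minima is proved for $d=p=2$ or for a fixed uniformly continuous surface density, and the modified sequence is shown to be minimizing only for $d=p=2$. Like that result, Theorem \ref{th:min} concerns densities independent of the traces. In Theorem \ref{th:korn} we estimate the gradient only in $L^1$. The planar inequality of \cite{F}, which does not give \eqref{eq:korn1}, also provides bounds in $L^q$ for $q<2$; we do not address these.
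\end{remark}

\section{Preliminaries}\label{sec:prel}

\subsection{Generalized special functions of bounded deformation}
Let $U$ be a bounded Lipschitz domain. We quote the first result in the form given in \cite[Theorem 3.2]{FPS}.

\begin{theorem}[Small jump sets, \cite{CCS}]\label{th:ccs}
There is $c=c(U,p)$, invariant under dilations of $U$, such that for each $u\in GSBD^p(U)$ there are $\omega\subset U$ and $v\in W^{1,p}(U;\R^d)$ with $v=u$ on $U\setminus\omega$ and
\[
\Per(\omega)\le c\Hd(J_u),\qquad |\omega|\le c\Hd(J_u)^{\frac d{d-1}},\qquad\|e(v)\|_{L^p(U)}\le c\|e(u)\|_{L^p(U)}.
\]
\end{theorem}

\begin{theorem}[Density, {\cite[Theorem 1.1]{CCd}}]\label{th:dens}
For each $u\in GSBD^p(U)$ there are $u_k\in SBV^p(U;\R^d)\cap L^\infty(U;\R^d)$ with $\nabla u_k\in L^\infty$ such that $u_k\to u$ in measure, $e(u_k)\to e(u)$ in $L^p$, and $\Hd(J_{u_k}\triangle J_u)\to0$.
\end{theorem}

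\begin{theorem}[Compactness, \cite{CCe,CCc}]\label{th:comp}
Let $(u_n)_n$ be bounded in $GSBD^p(U)$. Along a subsequence the following hold.

{\rm(i)} There are a Caccioppoli partition $(P_j)_j$ of $U$ and rigid motions $a^n_j$, with $|a_i^n-a_j^n|\to\infty$ a.e.\ for $i\neq j$, such that $u_n-\sum_ja_j^n\chi_{P_j}$ converges a.e.\ to a function in $GSBD^p(U)$.

{\rm(ii)} Suppose that $\sup_n\|u_n-v_n\|_{L^\infty}<\infty$ for some $(v_n)_n$ converging in measure. Then $u_n$ converges in measure to some $u\in GSBD^p(U)$, $e(u_n)\rightharpoonup e(u)$ in $L^p$, and $\Hd(J_u\cap A)\le\liminf_n\Hd(J_{u_n}\cap A)$ for all open $A\subset U$.
\end{theorem}

We also use two elementary estimates, whose constants are invariant under dilations of $U$. For $E\subset U$, an affine map $b\neq0$, and $T>0$,
\begin{gather}
\Per(E)\le C\big(\Per(E;U)+|E|/\operatorname{diam}U\big),\label{eq:trace}\\
|U\cap\{|b|\le T\}|\le C|U|\,T/\|b\|_{L^\infty(U)}.\label{eq:affine}
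\end{gather}
The first is the trace inequality in $BV$. For the second we may assume $\|b\|_{L^\infty(U)}\ge2T$, and then the set lies in a slab of width $CT\operatorname{diam}U/\|b\|_{L^\infty(U)}$.

\subsection{$\Gamma$-convergence and integral representation}
The next statement collects Theorem 2.1, Theorem 2.4(i), and Proposition 4.1 of \cite{FPS}.

\begin{theorem}[\cite{FPS}]\label{th:fps}
Assume \eqref{eq:f}, \eqref{eq:g}, and \eqref{eq:conv}.

{\rm(i)} The set function $\E(u,\cdot)$ is the sum of a measure absolutely continuous with respect to $\mathcal L^d$ and of the measure $g_\infty(x,u^+,u^-,\nu_u)\Hd\llcorner J_u$, where
\[
g_\infty(x,\zeta,\nu)=\limsup_{\rho\to0}\rho^{1-d}\,\bm_\E(u_{x,\zeta,\nu},Q_\rho^\nu(x)).
\]

{\rm(ii)} If \eqref{eq:fcell} holds and $g_n$ is a fixed constant, the absolutely continuous part has density $f(x,e(u))$.

{\rm(iii)} Let $\eta>0$, and let $A'\subset\subset A''$ and $B\supset A''\setminus A'$ belong to $\cA(\Omega)$. There is a function $\Lambda$, with $\Lambda(u_n,v_n)\to0$ whenever $u_n-v_n\to0$ in measure on $A''\setminus A'$, such that the following holds. For all $n$, $u\in GSBD^p(A'')$, and $v\in GSBD^p(B)$ there is $w\in GSBD^p(A'\cup B)$, equal to $u$ on $A'$ and to $v$ on $B\setminus A''$, with
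\[
\E_n(w,A'\cup B)\le(1+\eta)\big(\E_n(u,A'')+\E_n(v,B)\big)+\Lambda(u,v)+\eta.
\]
\end{theorem}

\begin{lemma}[Boundary values of recovery sequences]\label{lem:rec}
For $v\in GSBD^p(\Omega)$ and $A\in\cA(\Omega)$ there are $v_n\to v$ in measure on $A$ with $v_n=v$ near $\partial A$ and $\E_n(v_n,A)\to\E(v,A)$.
\end{lemma}
\begin{proof}
Take a compact set $K$ and open sets with $K\subset A'\subset\subset A''\subset\subset A$. Apply Theorem \ref{th:fps}(iii) to a recovery sequence and to $v$, with $B=A\setminus K$. As $K$ invades $A$, both $|A\setminus A'|$ and $\sup_n\E_n(v,B)$ tend to zero. We let $\eta\to0$ and take a diagonal sequence.
\end{proof}

\section{Approximation by piecewise rigid functions}\label{sec:korn}

In this section we prove Theorem \ref{th:korn}. Until the last subsection we fix a bounded, compactly supported function $u\in SBV(\R^d;\R^d)$ with $\nabla u\in L^\infty$ and $\Hd(J_u)<\infty$. Constants $C$ depend only on $d$ and $p$. The letter $X$ always denotes a bounded set of finite perimeter, and we put
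\[
\mu=\Hd\llcorner J_u+|e(u)|^p\mathcal L^d,\qquad m(X)=\Hd(J_u\cup\partial^*X)+\|e(u)\|_{L^p}^p\ge\mu(\R^d).
\]
For a finite partition $\cP=(P_i)_i$ of $X$ into sets of finite perimeter, we define
\[
I(\cP)=X^{(1)}\cap\bigcup\nolimits_i\partial^*P_i,\qquad\cut\cP=\Hd(I(\cP)\setminus J_u),\qquad\per\cP=\sum\nolimits_i\Per(P_i).
\]
By \cite[Theorem 4.17]{AFP}, $\Hd$-a.e.\ point of $X^{(1)}$ is either a density point of one piece or has density $1/2$ for exactly two pieces. Hence
\begin{equation}\label{eq:per}
\per\cP=\Per(X)+2\Hd(I(\cP))\le2m(X)+2\cut\cP.
\end{equation}
Subdividing a piece by a partition $\cP'$ increases the cut by at most $\cut\cP'$. Uniting pieces does not increase it.

A \emph{$\tau$-partition} of $X$ is such a partition together with rigid motions $a_i$, not necessarily distinct, satisfying $|u-a_i|\le\tau$ a.e.\ on $P_i$. Since $u$ has an approximate limit $\Hd$-a.e.\ outside $J_u$, every $\tau$-partition satisfies
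\begin{equation}\label{eq:match}
|a_i-a_j|\le2\tau\qquad\Hd\text{-a.e.\ on }(\partial^*P_i\cap\partial^*P_j)\setminus J_u.
\end{equation}
A grid of cubes of side $\ell$ is \emph{adapted to $X$} if its faces meet $X^{(1)}$ in a set of $\Hd$-measure at most $d|X|/\ell$. By Fubini's theorem, every grid has an adapted translate.

We set $\gamma=1/(4p')$. Our goal is the following estimate.

\begin{proposition}\label{prop:key}
There is $r_0=r_0(d,p)\in(0,1/3)$ such that, for $0<r\le r_0$, every $X$ has an $r^\gamma$-partition $\cP=(P_i,a_i)_i$ with
\begin{gather}
\cut\cP\le|\log r|^{-1/2}m(X)+3d\,|X|/r,\label{eq:key}\\
\sum\nolimits_i\int_{P_i}|\nabla u-\nabla a_i|\dx\le C\big(m(X)+|X|/r\big).\label{eq:grad}
\end{gather}
\end{proposition}

\subsection{Merging of pieces}
We first remove from $X$ a set on which $u$ is close to one given rigid motion. The new surface is paid for by the perimeter that disappears.

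\begin{lemma}[Absorption]\label{lem:abs}
Let $\cP=(P_i,a_i)_i$ be a $\tau$-partition of $X$, let $a$ be a rigid motion, and let $\theta\in(0,1]$, $\eps\in(0,1/2]$. Then there is a set of finite perimeter $S\subset X$, containing every $P_i$ with $a_i=a$, such that $|u-a|\le\eps^{-C/\theta}\tau$ on $S$ and such that $\cP'=(P_i\setminus S,a_i)_i$ satisfies
\[
\Hd\big((X^{(1)}\cap\partial^*S)\setminus J_u\big)\le\theta\big((1+\eps)\per\cP-\per\cP'\big).
\]
\end{lemma}

\begin{proof}
Let $b_i=a_i-a$ and $\Pi=\per\cP$. We may assume $\Pi>0$. For $t>0$ we define
\begin{gather*}
U(t)=\sum_i\int_{\partial^*P_i}\frac t{t+|b_i|}\dH,\qquad W(t)=tU'(t)=\sum_i\int_{\partial^*P_i}\frac{t|b_i|}{(t+|b_i|)^2}\dH,\\
V(t)=\sum_i\Hd(\partial^*P_i\cap\{|b_i|<t\}),\qquad h(t)=\sum_i\Hd(P_i^{(1)}\cap\{|b_i|=t\}).
\end{gather*}

\step{Step 1: A Hardy-type inequality.} Let $b$ be a rigid motion with gradient $B$. The nonzero singular values of a skew-symmetric matrix come in pairs, so $2|B^Tb|^2\le|B|^2|b|^2$, where $|B|$ is the Frobenius norm. Therefore
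\[
\operatorname{div}\frac{B^Tb}{t^2+|b|^2}=\frac{|B|^2}{t^2+|b|^2}-\frac{2|B^Tb|^2}{(t^2+|b|^2)^2}\ge\frac{|B|^2t^2}{(t^2+|b|^2)^2}.
\]
The right-hand side is at least $|B|^2/(25t^2)$ on $\{|b|<2t\}$. The divergence theorem on a bounded set $P$ of finite perimeter gives
\[
\frac{|B|}t\,|P\cap\{|b|<2t\}|\le25\int_{\partial^*P}\frac{t|b|}{t^2+|b|^2}\dH\le50\int_{\partial^*P}\frac{t|b|}{(t+|b|)^2}\dH.
\]
We apply this to each pair $(P_i,b_i)$. By the coarea formula,
\begin{equation}\label{eq:hardy}
\frac1t\int_t^{2t}h(s)\,{\rm d}s\le50\,W(t).
\end{equation}

\step{Step 2: Choice of the threshold.} Let $\kappa=\theta/110$. There is $t_0\in[4\tau,4\tau(2/\eps)^{1/\kappa}]$ with $W(t_0)\le\kappa(U(t_0)+\eps\Pi)$. Otherwise $t^{-\kappa}(U(t)+\eps\Pi)$ would be strictly increasing on this interval, so $U+\eps\Pi$ would grow by a factor larger than $2/\eps$. This is impossible because $0\le U\le\Pi$.

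Distinguishing the cases $|b_i|<t$ and $|b_i|\ge t$, we see that $U\le V+2W$. With $W_0=W(t_0)$ we obtain
\begin{equation}\label{eq:W0}
W_0\le\kappa\big(V(t_0)+2W_0+\eps\Pi\big).
\end{equation}
By \eqref{eq:hardy} we can pick $t\in(t_0,2t_0)$ with $h(t)\le50W_0$ and $\Hd(\partial^*P_i\cap\{|b_i|=t\})=0$ for all $i$.

\step{Step 3: Definition of $S$.} Let $S=\bigcup_i(P_i\cap\{|b_i|<t\})$. On $S$ we have $|u-a|\le t+\tau\le\eps^{-C/\theta}\tau$. Up to null sets, $\partial^*(P_i\setminus S)$ is contained in $(\partial^*P_i\cap\{|b_i|>t\})\cup(P_i^{(1)}\cap\{|b_i|=t\})$. Hence $\per\cP'\le\Pi-V(t_0)+50W_0$. We insert this into \eqref{eq:W0} and use $52\kappa\le1/2$ to get
\begin{equation}\label{eq:W1}
W_0\le2\kappa\big((1+\eps)\Pi-\per\cP'\big).
\end{equation}
Almost every point of $(X^{(1)}\cap\partial^*S)\setminus J_u$ is of one of two types. Either it lies in some $P_i^{(1)}\cap\{|b_i|=t\}$; these points have measure at most $50W_0$. Or it lies in some $\partial^*P_i\cap\partial^*P_j$ with $|b_i|<t<|b_j|$. In that case \eqref{eq:match} and $t_0\ge4\tau$ give $t_0/2\le|b_i|\le2t_0$. The integrand of $W_0$ is then at least $2/9$, so these points have measure at most $5W_0$. The total is at most $55W_0$, and \eqref{eq:W1} completes the proof.
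\end{proof}

Next we absorb all large pieces, going through $N$ dyadic scales.

\begin{lemma}[Merging]\label{lem:merge}
Let $\cP$ be a $\tau$-partition of $X$, let $R>0$, and let $N\ge2$ be an integer. Put $M=\per\cP+|X|/R$. Then there are a set of finite perimeter $Y\subset X$ and a $\tau\exp(CN^{2/3}\log N)$-partition $\mathcal S$ of $X\setminus Y$ such that
\[
|Y|\le C2^{-N}RN^{-2}M,\qquad\cut(\mathcal S\cup\{Y\})\le d|X|/R+CN^{-2/3}M.
\]
\end{lemma}

\begin{proof}
Let $\theta=N^{-2/3}$, $\eps=N^{-2d-2}$, and $\ell_j=2^{-j}R$. Starting from $X_0=X$ and $\cP_0=\cP$, we construct decreasing sets $X_j$ with $\tau$-partitions $\cP_j$ for $j\le N$. We write $\Pi_j=\per\cP_j$.

Given $X_j$, we refine $\cP_j$ by a grid of side $\ell_j$ adapted to $X_j$. By \eqref{eq:per} this raises the total perimeter to at most $\Pi_j+2d|X_j|/\ell_j$. In each cube $Q$ of the grid we list the pieces of volume larger than $(\ell_j/N^2)^d$. There are at most $N^{2d}$ of them. For their rigid motions, one after the other, we apply Lemma \ref{lem:abs} to what is left of the partition of $X_j\cap Q$. Each resulting set $S$ is removed and placed in $\mathcal S$ with its rigid motion. The remaining pieces keep their rigid motions and form a $\tau$-partition $\cP_{j+1}$ of a set $X_{j+1}$. We let $Y=X_N$. The accuracy of $\mathcal S$ is $\eps^{-C/\theta}\tau$, as claimed.

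All listed pieces have been removed, so every piece of $\cP_{j+1}$ has volume at most $(\ell_j/N^2)^d$. The isoperimetric inequality, in the form $|P|\le C|P|^{1/d}\Per(P)$, yields
\begin{equation}\label{eq:left}
|X_{j+1}|\le C\ell_jN^{-2}\Pi_{j+1}.
\end{equation}
Let $h_j$ be the total cut created by Lemma \ref{lem:abs} at stage $j$. Each application multiplies the total perimeter in $Q$ by at most $1+\eps$, and $N^{2d}\eps=N^{-2}$. Adding the estimates of that lemma in each cube, and then over the cubes, we get
\[
0\le h_j\le\theta\big[(1+2N^{-2})(\Pi_j+2d|X_j|/\ell_j)-\Pi_{j+1}\big].
\]
Thus $h_0\le\theta(CM-\Pi_1)$. For $j\ge1$, \eqref{eq:left} gives $h_j\le\theta[(1+CN^{-2})\Pi_j-\Pi_{j+1}]$. Since $h_j\ge0$, it follows that $\Pi_j\le CM$ for all $j\le N$. The sum then telescopes to $\sum_jh_j\le C\theta M$.

The first grid contributes at most $d|X|/R$ to the cut. By \eqref{eq:left}, the other grids together contribute at most $CM/N$. The bound on $|Y|$ also follows from \eqref{eq:left}.
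\end{proof}

\subsection{A rough partition}
We now use Theorem \ref{th:ccs} on the cubes $q$ of a grid of side $r$. The division into good and bad cubes is standard, see for example \cite{CCd,FPS}. We denote by $\tilde q$ the concentric cube of side $3r$. We call $q$ \emph{good} if $\mu(\tilde q)\le c_0r^{d-1}$, where $c_0=c_0(d,p)$ is so small that the exceptional set of Theorem \ref{th:ccs} in $\tilde q$ has volume at most $r^d/4$.

\begin{lemma}[Estimates on cubes]\label{lem:cubes}
There are sets $\omega_q\subset q$, with $\omega_q=q$ if $q$ is not good, and rigid motions $a_q$ such that
\begin{gather}
\Per(\omega_q)+|\omega_q|/r\le C\mu(\tilde q),\label{eq:c1}\\
\|u-a_q\|_{L^\infty(q\setminus\omega_q)}\le r^{1/p'},\qquad\|\nabla u-\nabla a_q\|_{L^p(q\setminus\omega_q)}\le C\|e(u)\|_{L^p(\tilde q)}.\label{eq:c2}
\end{gather}
If two good cubes $q,q'$ share a face, then
\begin{equation}\label{eq:c3}
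\|a_q-a_{q'}\|_{L^\infty(q)}\le Cr^{1-d/p}\|e(u)\|_{L^p(\tilde q\cup\tilde q')}.
\end{equation}
\end{lemma}

\begin{proof}
If $q$ is not good there is nothing to prove. Let $q$ be good, and put $E=\|e(u)\|_{L^p(\tilde q)}$. Let $\hat\omega_q$ and $v$ be given by Theorem \ref{th:ccs} on $\tilde q$. Then $\Per(\hat\omega_q)+|\hat\omega_q|/r\le C\mu(\tilde q)$. Korn's inequality provides $a_q$ with
\[
\|v-a_q\|_{L^p(\tilde q)}+r\|\nabla(v-a_q)\|_{L^p(\tilde q)}\le CrE.
\]
Let $\lambda=r^{1/p'}$. By Chebyshev's inequality, the set $F=\{|v-a_q|>\lambda/2\}$ satisfies $|F|\le CrE^p$. The coarea formula gives $t\in(\lambda/2,\lambda)$ with
\[
\Per(\{|v-a_q|>t\};\tilde q)\le C\lambda^{-1}|F|^{1/p'}E\le CE^p.
\]
We set $\omega_q=q\cap(\hat\omega_q\cup\{|v-a_q|>t\})$. Then \eqref{eq:c2} holds, and \eqref{eq:c1} follows from \eqref{eq:trace}.

Finally, $q\setminus(\hat\omega_q\cup\hat\omega_{q'})$ has volume at least $r^d/2$. On this set both $a_q$ and $a_{q'}$ differ from $u$ in $L^p$ by at most $Cr\|e(u)\|_{L^p(\tilde q\cup\tilde q')}$. Now \eqref{eq:affine} gives \eqref{eq:c3}.
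\end{proof}

\begin{lemma}[Rough partition]\label{lem:rough}
Let $0<r<R$. There are a set $\omega\subset X$ with $m(\omega)+|\omega|/r\le Cm(X)$ and a $(CR^{1+1/p'}/r)$-partition $\cP$ of $X\setminus\omega$ with $\per\cP\le C(m(X)+|X|/R)$.
\end{lemma}

\begin{proof}
Take two grids adapted to $X$, one with cubes $q$ of side $r$ and one with cubes $Q$ of side $R$. Let $\omega=X\cap\bigcup_q\omega_q$. The cubes $\tilde q$ have bounded overlap, so \eqref{eq:c1} gives the bounds on $\omega$.

Let $s=R^{1+1/p'}/r$. For each $Q$, with center $x_Q$, we identify a rigid motion $a$ with the vector $(a(x_Q),R\nabla a)\in\R^{d(d+1)/2}$. The norm of this vector is comparable to $\|a\|_{L^\infty(Q)}$. For each good cube $q$ meeting $Q$, we round $a_q$ down, coordinate by coordinate, to the lattice $y+s\mathbb Z^{d(d+1)/2}$. The shift $y$ is uniformly distributed in a cell. For each $Q$, we unite the sets $(X\setminus\omega)\cap Q\cap q$ that have the same rounded value, and we assign that value to the union. By \eqref{eq:c2} this is a $Cs$-partition $\cP$ of $X\setminus\omega$.

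Its interfaces lie either on the $R$-grid, which contributes at most $d|X|/R$, or on a face $F$ between good cubes $q,q'$ with different rounded values. In a cube $Q$ meeting $F$, by \eqref{eq:c3} the latter happens with probability at most
\[
\frac Cs\|a_q-a_{q'}\|_{L^\infty(Q)}\le\frac{CR}{sr}\,r^{1-d/p}E_F,\qquad E_F:=\|e(u)\|_{L^p(\tilde q\cup\tilde q')}.
\]
The weights $w_F=\Hd(F\cap X^{(1)})$ satisfy $w_F\le r^{d-1}$ and $\sum_Fw_F\le d|X|/r$. H\"older's inequality therefore gives $r^{1-d/p}\sum_Fw_FE_F\le C|X|^{1/p'}\|e(u)\|_{L^p}$. So for some $y$, the interfaces of the second kind have measure at most
\[
C(|X|/R)^{1/p'}\|e(u)\|_{L^p}\le C\big(|X|/R+m(X)\big).
\]
The claim follows from the identity in \eqref{eq:per}, since $\Per(X\setminus\omega)\le Cm(X)$.
\end{proof}

\subsection{Induction on the scale}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $(A_r)$ be the assertion that every $X$ has an $r^\gamma$-partition satisfying \eqref{eq:key}.

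\step{Step 1: $(A_r)$ holds for all $r$ below a threshold depending on $u$.} Round each component of $u$ to a translate of $(r^\gamma/\sqrt d)\mathbb Z$. Since $u$ is bounded, this gives a finite partition of $X$ with constant maps $a_i$ and accuracy $r^\gamma$. By the coarea formula, the translates can be chosen so that the pieces have finite perimeter and the cut is at most $C\|\nabla u\|_{L^\infty}|X|r^{-\gamma}$. Since $\gamma<1$, this is at most $|X|/r$ when $r$ is small. The threshold does not depend on $X$.

\step{Step 2: If $R\le r_0(d,p)$ and $r=R^{1+\gamma}$, then $(A_r)$ implies $(A_R)$.} Let $k=|\log R|$. Fix $X$ and put $M=m(X)+|X|/R$. Lemma \ref{lem:rough} gives a set $\omega$ and a partition of $X\setminus\omega$ of accuracy $CR^{3\gamma}$. This is at most $r^\gamma$ if $r_0$ is small. On $\omega$ we use $(A_r)$. By \eqref{eq:per} and the bounds on $\omega$, the resulting partition has total perimeter at most $Cm(X)$. Together we obtain an $r^\gamma$-partition $\cP$ of $X$ with $\per\cP\le CM$.

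We apply Lemma \ref{lem:merge} to $\cP$ with $N=\lceil\log_2(R/r)\rceil$, which is comparable to $k$. For small $r_0$, the accuracy of $\mathcal S$ is at most
\[
r^\gamma\exp(Ck^{2/3}\log k)=R^\gamma\exp(Ck^{2/3}\log k-\gamma^2k)\le R^\gamma.
\]
Moreover,
\[
|Y|/r\le Ck^{-2}M,\qquad c_1:=\cut(\mathcal S\cup\{Y\})\le d|X|/R+Ck^{-2/3}M.
\]
Up to a null set, $\partial^*Y$ lies in $\partial^*X\cup I(\mathcal S\cup\{Y\})$. Hence $m(Y)\le m(X)+c_1$.

We now use $(A_r)$ a second time, to subdivide $Y$. The result is an $R^\gamma$-partition of $X$ whose cut is at most
\[
c_1+\frac{m(X)+c_1}{|\log r|^{1/2}}+\frac{3d|Y|}r\le\Big(\frac{k^{-1/2}}{\sqrt{1+\gamma}}+Ck^{-2/3}\Big)m(X)+(2d+Ck^{-2/3})\frac{|X|}R.
\]
For $k$ large, depending only on $d$ and $p$, this gives $(A_R)$.

For any $R\le r_0$, the scales $R^{(1+\gamma)^j}$ tend to zero as $j\to\infty$. Steps 1 and 2 therefore prove $(A_R)$.

\step{Step 3: The gradient estimate.} For an affine map $b$, the divergence theorem gives $|\nabla b|\,|P|\le\|b\|_{L^\infty(P)}\Per(P)$. Let $\cP,\cP'$ be $\tau$-partitions of the same set, and let $z,z'$ be the associated piecewise rigid functions. Passing to the common refinement, we get
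\begin{equation}\label{eq:two}
\int|\nabla z-\nabla z'|\dx\le2\tau(\per\cP+\per\cP').
\end{equation}
Let $r_j=2^{-j}r$, $X_0=X$, and $M=m(X)+|X|/r$. Given $X_j$, apply Lemma \ref{lem:cubes} to a grid of side $r_j$ adapted to $X_j$, and put $X_{j+1}=X_j\cap\bigcup_q\omega_q$. By \eqref{eq:c1}, $|X_j|\le Cr_jM$ and $m(X_j)\le C(j+1)M$.

Let $\cP_j$ be a partition of $X_j$ as in $(A_{r_j})$, with associated function $z_j$. For large $j$ we take the piecewise constant one from Step 1. Then $K_j:=\int_{X_j}|\nabla u-\nabla z_j|\dx$ tends to zero.

The pairs $((q\cap X_j)\setminus X_{j+1},a_q)$, together with $\cP_{j+1}$, form a second $r_j^\gamma$-partition of $X_j$. By \eqref{eq:per}, both partitions have total perimeter at most $C(j+1)M$. From \eqref{eq:two}, \eqref{eq:c2}, and H\"older's inequality we obtain
\[
K_j\le C(j+1)r_j^\gamma M+C|X_j|^{1/p'}\|e(u)\|_{L^p}+K_{j+1}\le C(j+1)r_j^\gamma M+K_{j+1}.
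\]
Summing over $j$ gives $K_0\le CM$, which is \eqref{eq:grad}.
\end{proof}

\subsection{Proof of Theorem \ref{th:korn}}
If $e(u)=0$ we take $z=u$. Otherwise, let $r=\min\{r_0,\exp(-36/\theta^2)\}$. The statement is invariant under dilations of $\Omega$, with $H$ scaling like an area, and under multiplication of $u$ by a positive constant. We may thus assume that
\[
3d|\Omega|/r=\theta H/2,\qquad\|e(u)\|^p_{L^p(\Omega)}=H.
\]
Then $|\Omega|^{1/p'}\|e(u)\|_{L^p}=(\theta r/6d)^{1/p'}H$. It therefore suffices to bound the left-hand side of \eqref{eq:korn2} by $CH$.

Let $u_k$ be given by Theorem \ref{th:dens}, extended by zero outside $\Omega$. For large $k$, the quantity $m(\Omega)$ associated with $u_k$ is at most $3H$. Proposition \ref{prop:key} gives $z_k\in PR(\Omega)$ with
\[
\|u_k-z_k\|_{L^\infty(\Omega)}\le1,\qquad\Hd(J_{z_k}\setminus J_{u_k})\le\theta H,\qquad\|\nabla(u_k-z_k)\|_{L^1(\Omega)}\le CH.
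\]
In particular, $|D(u_k-z_k)|(\Omega)\le CH$. By Theorem \ref{th:comp}(ii), a subsequence of $(z_k)_k$ converges in measure to some $z\in PR(\Omega)$. The bounds on $u_k-z_k$ in $L^\infty$ and in $BV$ pass to the limit, and they give \eqref{eq:korn2}.

For a compact set $K\subset J_u$, lower semicontinuity on $\Omega\setminus K$ yields
\[
\Hd(J_z\setminus J_u)\le\liminf_k\Hd(J_{z_k}\setminus K)\le\theta H+\Hd(J_u\setminus K).
\]
The last term can be made arbitrarily small, which proves \eqref{eq:korn1}.\qed

\section{Identification of the $\Gamma$-limit}\label{sec:ident}

\subsection{Bulk part of Theorem \ref{th:main}}
Replace $g_n$ by the constant $\alpha$, and then by the constant $\beta$. Along a further subsequence the two new sequences have $\Gamma$-limits $\E^\alpha$ and $\E^\beta$, and $\E^\alpha\le\E\le\E^\beta$. By Theorem \ref{th:fps}(ii), the absolutely continuous parts of $\E^\alpha(u,\cdot)$ and $\E^\beta(u,\cdot)$ both have density $f(x,e(u))$. Hence so does that of $\E(u,\cdot)$.

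\subsection{Surface part of Theorem \ref{th:main}}
We first adapt Theorem \ref{th:korn} to the boundary conditions of the cell problem. In this subsection, all pairs $\zeta$ satisfy $\zeta^+\ne\zeta^-$.

\begin{lemma}[Piecewise rigid competitors]\label{lem:rigid}
Given $\zeta$, $M>0$, and $\theta>0$, the following holds for all sufficiently small $\rho$. Let $Q=Q_\rho^\nu(x)$, and let $v\in GSBD^p(Q)$ be equal to $u_{x,\zeta,\nu}$ near $\partial Q$, with $\|e(v)\|^p_{L^p}+\Hd(J_v)\le M\rho^{d-1}$. Then there is $z\in PR(Q)$, equal to $u_{x,\zeta,\nu}$ near $\partial Q$, such that
\[
\|v-z\|_{L^\infty(Q)}\le\theta,\qquad\Hd(J_z\setminus J_v)\le\theta\rho^{d-1}.
\]
\end{lemma}

\begin{proof}
Extend $v$ by $u_{x,\zeta,\nu}$ to $\hat Q=Q^\nu_{2\rho}(x)$. Choose $Q'=Q^\nu_{\rho'}(x)$, with $\rho/2<\rho'<\rho$, such that $v=u_{x,\zeta,\nu}$ in a neighborhood of $\hat Q\setminus Q'$. We apply Theorem \ref{th:korn} on $\hat Q$ with $H=C(M+1)\rho^{d-1}$ and a parameter $\theta_1$ to be fixed. This gives $w\in PR(\hat Q)$ with
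\[
\Hd(J_w\setminus J_v)\le\theta_1H,\qquad\|v-w\|_{L^\infty}\le\tau:=C(\theta_1,M)\rho^{1/p'}.
\]
Let $D^\pm=\{y\in\hat Q\setminus\overline{Q'}:\pm(y-x)\cdot\nu>0\}$. After rescaling, these are Lipschitz domains with uniform constants. Moreover, $\Hd(J_w\cap D^\pm)\le\theta_1H$.

By the relative isoperimetric inequality, the pieces of $w$ that fill at most half of $D^\pm$ have total volume at most $C\rho\theta_1H$ in $D^\pm$. For small $\theta_1$ there is thus a piece $P^\pm$ with $|D^\pm\setminus P^\pm|\le C\rho\theta_1H\le|D^\pm|/2$. By \eqref{eq:trace}, $\Per(D^\pm\setminus P^\pm)\le C\theta_1H$. By \eqref{eq:affine}, the rigid motion of $P^\pm$ differs from $\zeta^\pm$ by at most $C\tau$ on $\hat Q$. In particular, $P^+\ne P^-$ for small $\rho$.

Define $z=\zeta^\pm$ on $P^\pm\cap Q'$, $z=w$ on the rest of $Q'$, and $z=u_{x,\zeta,\nu}$ outside $Q'$. Then $\|v-z\|_{L^\infty}\le C\tau$. Up to a null set, $J_z$ is contained in $J_v\cup J_w\cup\partial^*(D^+\setminus P^+)\cup\partial^*(D^-\setminus P^-)$. Hence $\Hd(J_z\setminus J_v)\le C\theta_1H$. We choose first $\theta_1$ and then $\rho$ small.
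\end{proof}

By Theorem \ref{th:fps}(i), it remains to compare $g_\infty$ with $g$.

\step{Step 1: $g\le g_\infty$ everywhere.} Fix $x,\zeta,\nu$ and $\theta\in(0,1)$. Let $Q=Q_\rho^\nu(x)$ with $\rho$ small. Choose a competitor $v$ with
\[
\E(v,Q)\le\bm_\E(u_{x,\zeta,\nu},Q)+\theta\rho^{d-1}\le(2\beta+1)\rho^{d-1}.
\]
Let $v_n$ be given by Lemma \ref{lem:rec}. For large $n$, Lemma \ref{lem:rigid} applies to $v_n$ with $M=(2\beta+2)/\alpha$ and yields $z_n\in PR(Q)$.

On $J_{z_n}\cap J_{v_n}$ the normals agree $\Hd$-a.e.\ after a choice of orientation, and the traces differ by at most $\theta$. From \eqref{eq:g} and \eqref{eq:cont} we obtain
\begin{equation}\label{eq:zn}
\limsup_{n\to\infty}\G_n(z_n,Q)\le\bm_\E(u_{x,\zeta,\nu},Q)+\big(\theta+\beta\theta+M\sigma(\theta)\big)\rho^{d-1}.
\end{equation}
We divide by $\rho^{d-1}$ and let first $\rho\to0$ and then $\theta\to0$.

\step{Step 2: $g$ and $g_\infty$ are continuous in $\zeta$.} Given $\zeta$ and $\hat\zeta$, put $L=1+\sigma(|\zeta-\hat\zeta|)/\alpha$. Let $z\in PR(Q)$ be equal to $u_{x,\zeta,\nu}$ near $\partial Q$, and let $S$ be its piece with rigid motion $\zeta^+$. The function
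\[
\hat z=z+(\hat\zeta^+-\zeta^+)\chi_S+(\hat\zeta^--\zeta^-)\chi_{Q\setminus S}
\]
equals $u_{x,\hat\zeta,\nu}$ near $\partial Q$. It satisfies $J_{\hat z}\subset J_z$ up to a null set, and $\|\hat z-z\|_{L^\infty}\le|\zeta-\hat\zeta|$. Thus $\G_n(\hat z,Q)\le L\G_n(z,Q)$, and so $g(x,\hat\zeta,\nu)\le Lg(x,\zeta,\nu)$.

Now apply this construction to the functions $z_n$ of Step 1. Extend $\hat z_n$ by $u_{x,\hat\zeta,\nu}$ to $Q_*=Q^\nu_{(1+\theta)\rho}(x)$. On $Q$ these functions stay at bounded distance from $v_n$. By Theorem \ref{th:comp}(ii), a subsequence converges in measure, and the limit equals $u_{x,\hat\zeta,\nu}$ on $Q_*\setminus Q$. The $\Gamma$-liminf inequality gives
\[
\bm_\E(u_{x,\hat\zeta,\nu},Q_*)\le L\limsup_{n\to\infty}\G_n(z_n,Q)+C\beta(\theta+\rho)\rho^{d-1}.
\]
Using \eqref{eq:zn} and letting $\rho\to0$ and $\theta\to0$, we get $g_\infty(x,\hat\zeta,\nu)\le Lg_\infty(x,\zeta,\nu)$. Since $\zeta$ and $\hat\zeta$ can be exchanged, both functions are continuous.

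\step{Step 3: $g_\infty\le g$ almost everywhere on a graph.} Minimizing sequences in \eqref{eq:gcell} need not be compact in measure. We therefore use them only on a set of small volume.

Let $\Sigma$ be an entire $C^1$ graph over some hyperplane, with a continuous unit normal $\nu(x)$. Fix $\zeta$. Let $u=\zeta^+$ on the side of $\Sigma$ into which $\nu$ points, and $u=\zeta^-$ on the other side. For $\Hd$-a.e.\ $x\in\Sigma\cap\Omega$ we have
\[
\lim_{\rho\to0}\rho^{1-d}\E(u,Q_\rho^{\nu(x)}(x))=g_\infty(x,\zeta,\nu(x)).
\]
Suppose that $g_\infty(x,\zeta,\nu(x))>g(x,\zeta,\nu(x))+2\eta$ on a set $Z$ of such points with positive outer $\Hd$-measure, for some $\eta>0$. Then $Z$ also has positive Hausdorff content.

Let $x\in Z$ and $Q=Q_\rho^{\nu(x)}(x)$. Since $\Sigma$ is of class $C^1$, for all small $\rho$ we have $\Hd(\Sigma\cap\partial Q)=0$ and
\begin{multline}\label{eq:gain}
\limsup_{n\to\infty}\bm^{PR}_{\G_n}(u_{x,\zeta,\nu(x)},Q)+\beta\rho^d+\beta\Hd\big(\partial Q\cap\{u\ne u_{x,\zeta,\nu(x)}\}\big)\\
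\le\E(u,Q)-\eta\rho^{d-1}.
\end{multline}
Fix $\delta>0$, and apply the $5r$-covering lemma to the balls circumscribed about these cubes. We find finitely many such cubes $Q_i\subset\subset\Omega$, with disjoint closures and sides $\rho_i<\delta$, such that $\sum_i\rho_i^{d-1}\ge c$. The constant $c>0$ depends only on $d$ and the content of $Z$. By \eqref{eq:gain}, we also have $\sum_i|Q_i|\le\delta\,\E(u,\Omega)/\eta$.

On $\Omega\setminus\bigcup_i\overline{Q_i}$, let $w_n$ be the recovery sequence for $u$ from Lemma \ref{lem:rec}. On each $Q_i$, let $w_n$ solve the minimum problem in \eqref{eq:gain} up to an error $1/n$. Then
\[
\limsup_{n\to\infty}\E_n(w_n,\Omega)\le\E(u,\Omega)-c\eta,
\]
and $w_n\to u$ in measure outside $\bigcup_iQ_i$. Letting $\delta\to0$, we obtain a diagonal sequence that converges to $u$ in measure on $\Omega$ and violates the $\Gamma$-liminf inequality. This contradiction proves the claim.

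\step{Conclusion.} We apply Step 3 to all pairs $\zeta$ with rational coordinates. By Steps 1 and 2, for $\Hd$-a.e.\ $x\in\Sigma\cap\Omega$ we get $g_\infty(x,\zeta,\nu(x))=g(x,\zeta,\nu(x))$ for all $\zeta$. For any $u\in GSBD^p(\Omega)$, countably many such graphs cover $J_u$ up to a null set, and $\nu_u=\pm\nu$ almost everywhere on each of them. Since both orientations are allowed in Step 3, Theorem \ref{th:main} follows.\qed

\subsection{Proof of the corollaries and of Proposition \ref{prop:ex}}

\begin{proof}[Proof of Corollary \ref{cor:hom}]
By a change of variables, \eqref{eq:fcell} and \eqref{eq:gcell} give $f=f_{\hom}$ and $g=g_{\hom}$ along every subsequence. Theorem \ref{th:main} and the Urysohn property of $\Gamma$-convergence then give the convergence of the whole sequence.

In the periodic case the limits exist by the usual tiling argument, which we recall for the surface term. Let $\phi(y,t)=t^{1-d}\bm_{\G_0}^{PR}(u_{y,\zeta,\nu},Q^\nu_t(y))$, $c=2\sqrt d+1$, and $t\gg s\ge c$. Cover the midplane of $Q_t^\nu(y)$, up to an area $Cst^{d-2}$, by disjoint parallel cubes of side $s+c$ contained in $Q^\nu_t(y)$ and centered on that plane. Given $y'$, each of them compactly contains an integer translate of $Q_s^\nu(y')$ whose center is within $\sqrt d$ of its own. In these translates we use a translated almost optimal competitor, and elsewhere we use $u_{y,\zeta,\nu}$. This creates an additional jump of area at most $Cs^{d-2}$ per cube. Hence
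\[
\limsup_{t\to\infty}\sup_y\phi(y,t)\le\inf_{y'}\phi(y',s)+C/s.
\]
It follows that $\phi(y,t)$ converges as $t\to\infty$, uniformly in $y$, to a constant. For the bulk term one tiles the whole cube in the same way and extends by $\ell_\xi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rel}]
Apply Theorem \ref{th:main} to a constant sequence. The bulk density does not depend on $g_0$, so it is the quasiconvex envelope by \cite[Corollary 2.6]{FPS}.

If $g_0$ does not depend on $x$, scaling gives $\bar g_0(\zeta,\nu)=\bm^{PR}_{\G_0}(u_{0,\zeta,\nu},Q_1^\nu(0))$. If $g_0=\bar g_0$, then $t\int|e(u)|^p+\G_0$ is lower semicontinuous for every $t>0$, and we let $t\to0$. Conversely, if $\G_0$ is lower semicontinuous in the stated sense, then $\int|e(u)|^p+\G_0$ equals its relaxation. Evaluating at $u_{x,\zeta,\nu}$ gives $g_0=\bar g_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
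Let $\Omega=Q_1(0)$, $\Sigma=\Omega\cap\{x_d=0\}$, and $h_n(x)=n^{-1/p'}\sin(nx_1)e_1$. We set $g_n=1$ if $x\in\Sigma$ and $(\zeta^+-\zeta^-)\otimes\nu=(e_d+h_n(x))\otimes e_d$, and $g_n=2$ otherwise. Let $u=e_d\chi_{\{x_d>0\}}$, and let $\E^\kappa$ denote any subsequential $\Gamma$-limit for the parameter $\kappa$. The measure $\E^\kappa(u,\cdot)$ is concentrated on $\Sigma$.

The sequence $u+(1-nx_d)_+h_n\chi_{\{x_d>0\}}$ shows that $\E^\kappa(u,\Omega)\le1+C\kappa$. It therefore suffices to prove that $\E^1(u,\Omega)>1$.

Suppose not, and let $(u_n)_n$ be a recovery sequence. Let $G_n\subset J_{u_n}\cap\Sigma$ be the set where the surface density equals $1$. Since $\liminf_n\Hd(J_{u_n})\ge1$, the measures
\[
|e(u_n)|^p\mathcal L^d+\Hd\llcorner(J_{u_n}\setminus G_n)+\Hd\llcorner(\Sigma\setminus G_n)
\]
have total mass tending to zero. So there is a cube $Q_{1/n}(x_n)\subset\Omega$, with $x_n\in\Sigma$, in which they have mass $o(n^{1-d})$.

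Let $w_n(y)=n^{1/p'}(u_n-u)(x_n+y/n)$ for $y\in\Omega$. Then $e(w_n)\to0$ in $L^p$ and $\Hd(J_{w_n}\setminus\Sigma)\to0$. Outside a subset of $\Sigma$ of vanishing measure, the jump of $w_n$ on $\Sigma$ is $\sin(y_1+\varphi_n)e_1$ for some $\varphi_n\in\R$.

We apply Theorem \ref{th:ccs}, Korn's inequality, and the trace theorem on the two half cubes. They show that this jump differs from a rigid motion by a term tending to zero in measure on $\Sigma$. This is impossible, because the first component of a rigid motion does not depend on $y_1$.
\end{proof}

\section{Minimization problems for given boundary data}\label{sec:min}

We work in the setting of Subsection \ref{ss:bdy}. The first lemma moves the partition of Theorem \ref{th:comp}(i) onto the jump sets of the sequence.

\begin{lemma}[Compactness for modifications]\label{lem:mod}
Let $(u_n)_n$ be bounded in $GSBD^p(\Omega')$, with $u_n=u^0_n$ on $D$. Along a subsequence there are $z_n\in PR(\Omega')$, vanishing on $D$, such that $\Hd(J_{z_n}\setminus J_{u_n})\to0$ and $u_n-z_n$ converges in measure to some $u\in GSBD^p(\Omega')$.
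\end{lemma}

\begin{proof}
Let $P_j$, $a_j^n$, and the limit $u$ be given by Theorem \ref{th:comp}(i), where we discard null pieces. If $|P_j\cap D|>0$, then $(a_j^n)_n$ converges, because $(u_n^0)_n$ does. There is thus only one such index, say $j=1$. After changing $u$ by a rigid motion on $P_1$, we may assume $a_1^n=0$. If there is no other piece, we take $z_n=0$.

Otherwise, fix $\theta\in(0,1)$ and an integer $N\ge2$ not exceeding the number of pieces. Let $H=\sup_n\Hd(J_{u_n})+\Hd(\partial\Omega')$. Theorem \ref{th:korn} gives $w_n\in PR(\Omega')$ with $\Hd(J_{w_n}\setminus J_{u_n})\le\theta H$ and $\sup_n\|u_n-w_n\|_{L^\infty}<\infty$. We have
\[
\lambda_n:=\tfrac13\min_{i<j\le N}\|a_i^n-a_j^n\|_{L^\infty(\Omega')}\to\infty.
\]
For $j\le N$, let $P_j^n$ be the union of the pieces of $w_n$ whose rigid motion is within $\lambda_n$ of $a_j^n$ in $L^\infty(\Omega')$. These sets are disjoint.

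We claim that $|P_j\setminus P_j^n|\to0$. Given $\eta>0$, there is $T$ such that, for large $n$, $|w_n-a_j^n|\le T$ on $P_j$ outside a set of volume $\eta$. By the isoperimetric inequality, the pieces of $w_n$ of volume at most $\eta^d$ have total volume at most $C\eta H$. There are at most $|\Omega'|\eta^{-d}$ other pieces. By \eqref{eq:affine}, each of them that is not in $P_j^n$ meets $\{|w_n-a_j^n|\le T\}$ in a set of volume at most $CT/\lambda_n$. Letting $n\to\infty$ and then $\eta\to0$ proves the claim.

Put $z_n=\sum_{j=2}^Na_j^n\chi_{P_j^n\cap\Omega}$ and $W_n=D\cap\bigcup_{j=2}^NP_j^n$. Then $u_n-z_n\to u$ in measure on $P_1\cup\dots\cup P_N$, and $J_{z_n}\subset J_{w_n}\cup\partial^*W_n$ up to a null set. We have $|W_n|\le|P_1\setminus P_1^n|\to0$. Since $u_n$ does not jump in $D$, we also have $\Per(W_n;D)\le\theta H$. By \eqref{eq:trace},
\[
\limsup_{n\to\infty}\Hd(J_{z_n}\setminus J_{u_n})\le C\theta H.
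\]
We conclude by a diagonal argument, letting $\theta\to0$ and letting $N$ increase to the number of pieces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:min}]
The $\Gamma$-liminf inequality is clear, since the constraint passes to the limit. For the $\Gamma$-limsup inequality, fix $u$ with $u=u^0$ on $D$, and let $(u_n)_n$ be a recovery sequence for $\E(u,\Omega')$.

\step{Step 1: The bulk energies converge.} We use the scaling argument of \cite[Proposition 4.3]{GP}. Apply Theorem \ref{th:main} to $\F_n+t\G_n$, to $t\F_n+\G_n$, and to $\E_n$, along common subsequences. The first limit has the same bulk part as $\E$, and the second has the same surface part. Letting $t\to0$, we get for all $A\in\cA(\Omega')$
\[
\int_Af(x,e(u))\dx\le\liminf_n\F_n(u_n,A),\qquad\int_{J_u\cap A}g(x,\nu_u)\dH\le\liminf_n\G_n(u_n,A).
\]
Since the total energies converge, it follows that $\F_n(u_n,A)\to\int_Af(x,e(u))\dx$ whenever $|\partial A|=0$.

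On $D$ we have $f=\alpha|\sym\xi|^p$ by Jensen's inequality. So the norms of $e(u_n)$ in $L^p(D)$ converge, and the weak convergence given by Theorem \ref{th:comp}(ii) is strong there. Thus $v_n=u_n-u_n^0$ satisfies $e(v_n)\to0$ in $L^p(D)$ and $v_n\to0$ in measure on $D$.

\step{Step 2: Correction of the boundary values.} Apply Theorem \ref{th:ccs} to $v_n$ on each component of $D$. This gives $\omega_n\subset D$ and $\hat v_n\in W^{1,p}(D;\R^d)$. If $\omega_n$ fills more than half of a component, then $J_{u_n}$ has measure bounded below in that component. In this case we add the whole component to $\omega_n$ and put $\hat v_n=0$ on it. For a constant $c_D=c_D(D,p)\ge1$ we then have
\[
\Per(\omega_n)\le c_D\Hd(J_{u_n}\cap D),\qquad\hat v_n=v_n\ \text{ on }D\setminus\omega_n.
\]
By Korn's inequality and \eqref{eq:affine}, $\hat v_n\to0$ in $W^{1,p}(D;\R^d)$. We extend $\hat v_n$ to $\R^d$ so that this convergence is preserved.

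Let $V$ be an open neighborhood of $\overline D$ with $|\partial V|=0$, and let $\varphi\in C_c^\infty(V)$ be equal to $1$ near $\overline D$. Define $\tilde u_n=u_n-\varphi\hat v_n$ in $\Omega$ and $\tilde u_n=u_n^0$ in $D$. Then $\tilde u_n\to u$ in measure.

Up to a null set, the new jump points lie in $\partial^*\omega_n\cap\partial\Omega$. They cost at most $\beta c_D\Hd(J_{u_n}\cap D)$, which is exactly the energy saved in $D$. Hence $\G_n(\tilde u_n,\Omega')\le\G_n(u_n,\Omega')$. By Step 1 and \eqref{eq:f},
\[
\limsup_{n\to\infty}\tilde\E_n(\tilde u_n)\le\E(u,\Omega')+C\int_{V\cap\Omega}\big(1+f(x,e(u))\big)\dx,
\]
with $C$ independent of $V$. We shrink $V$ and take a diagonal sequence. This proves the $\Gamma$-convergence.

\step{Step 3: Minima and minimizers.} Let $\tilde\E_n(u_n)-\inf\tilde\E_n\to0$. Comparison with $u_n^0$ shows that $(u_n)_n$ is bounded in $GSBD^p(\Omega')$. Let $z_n$ and $u$ be given by Lemma \ref{lem:mod}. Since $e(z_n)=0$ and $g_n$ does not depend on the traces, we have $\tilde\E_n(u_n-z_n)\le\tilde\E_n(u_n)+o(1)$. By $\Gamma$-convergence,
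\[
\tilde\E(u)\le\liminf_n\tilde\E_n(u_n-z_n)\le\limsup_n\tilde\E_n(u_n-z_n)\le\limsup_n\inf\tilde\E_n\le\inf\tilde\E.
\]
All of these inequalities are therefore equalities. The argument applies to any subsequence, so the infima converge along the whole sequence.
\end{proof}

\end{document}
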